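\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\m{\mathfrak{m}}
\newcommand{\ft}[1]{\widehat{1_{#1}}}

\begin{document}

\title[Fuglede's conjecture in $(\Z/N\Z)^2$]{Fuglede's conjecture fails in $(\Z/N\Z)^2$\\ for almost all $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Both directions of Fuglede's conjecture fail in every finite abelian group with at least six non-cyclic Sylow subgroups, hence in $(\Z/N\Z)^2$ for almost all $N$. For an even square-free $m$ and a prime $\ell\nmid m$, all tiles of $\Q_\ell\times(\Z/m\Z)^2$ are spectral if and only if $m$ has at most two prime factors.
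\end{abstract}

\maketitle

\section{Introduction}

Fix a locally compact abelian group $G$, with Haar measure $\m$, and a Borel set $\Omega\subset G$ such that $0<\m(\Omega)<\infty$. A {\em spectrum} of $\Omega$ is a set of characters of $G$ forming an orthogonal basis of $L^2(\Omega)$. A {\em complement} of $\Omega$ is a set $T\subset G$ such that the translates $\Omega+t$, $t\in T$, cover almost every point exactly once. We then write $\Omega\oplus T=G$. The set $\Omega$ is {\em spectral} if it has a spectrum, and is a {\em tile} if it has a complement.

Fuglede \cite{F} conjectured that the two properties coincide in $\R^d$. Fan, Fan, Liao and Shi \cite{FFLS} proved that they coincide in the field $\Q_p$. They asked which groups share this property, and pointed out that the question is already of interest for finite groups.

Write $C_n=\Z/n\Z$. Our main result says that, in each direction of the conjecture, such a finite group can be non-cyclic at only a bounded number of primes.

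\begin{thm}\label{main}
Let $G$ be a finite abelian group with exactly $\nu$ non-cyclic Sylow subgroups.\\
\indent {\rm (1)} If $\nu\ge5$, then $G$ has a tile which is not spectral.\\
\indent {\rm (2)} If $\nu\ge6$, then $G$ has a spectral set which is not a tile.\\
In particular, both directions fail in $C_N^2$ whenever $N$ has at least six distinct prime factors, and so for a set of integers $N$ of density one.
\end{thm}

For the direction ``tile $\Rightarrow$ spectral'' we can say where the failure begins. The finite groups in the next theorem, together with the groups $C_m^2$, include all abelian groups of cube-free order.

\begin{thm}\label{threshold}
Let $m$ be square-free and let $n\ge1$ be coprime to $m$. Let $G$ be either $C_n\times C_m^2$ with $n\ge2$, or $\Q_\ell\times C_n\times C_m^2$ with $\ell$ a prime not dividing $mn$.\\
\indent {\rm (1)} If $m$ has at most two prime factors, every tile of $G$ is spectral.\\
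\indent {\rm (2)} If $m$ has at least four prime factors, $G$ has a compact open tile which is not spectral. The same is true if $m=pqr$ is a product of three primes and $r=\alpha q+\beta p$ for some integers $\alpha,\beta\ge0$.\\
Consequently, for even $m$, all tiles of $G$ are spectral if and only if $m$ has at most two prime factors.
\end{thm}

These theorems do not amount to a complete classification. The cases which they leave undecided are described in Section \ref{remarks}.

The first counterexample to Fuglede's conjecture is due to Tao \cite{T}. Both directions were then disproved in dimension three by Kolountzakis and Matolcsi \cite{KM2,KM} and by Farkas, Matolcsi and M\'ora \cite{FMM}, through examples in finite groups. For groups with two generators the evidence was for a long time positive. The conjecture holds in $C_p^2$ \cite{IMP}, in $C_p^2\times C_q$ \cite{KS}, in $C_p^2\times C_q^2$ \cite{FKS} and in $C_p\times C_{p^n}$ \cite{Z1}. It also holds in cyclic groups of square-free order \cite{TZ} or of order $p^aq^b$ \cite{SW,FK}. The work closest to Theorem \ref{main} is a recent preprint of Zhang \cite{Z2}, who disproved both directions in the plane by means of two $60$-point subsets of $C_{60}\times C_{12}$. That group embeds in $C_N^2$ only when $60\mid N$, and so never when $N$ is square-free.

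On the positive side, a preprint of Prajapati \cite{P} proves that tiles of the integers satisfy the second condition of Coven and Meyerowitz \cite{CM}. By {\L}aba \cite{L}, tiles of cyclic groups are therefore spectral. This is the case $G=C_n$ of Theorem \ref{threshold} (1). The case $G=\Q_\ell$ is in \cite{FFLS}.

As in \cite{KM,FMM}, our counterexamples are obtained by placing different sets in the cosets of a subgroup. We use only two sets. One is a subgroup $K$. The other, $E$, is built from the graph of a permutation, and a graph has two obvious complements and two obvious spectra, the coordinate axes. We arrange that a common complement or spectrum of $E$ and $K$ consists of $R$ layers, where layers along one axis must come in groups of $q$ and layers along the other in groups of $p$. If $R=\alpha q+\beta p$ is coprime to $pq$, both kinds of layers must occur. A small perturbation of $E$ then forbids such a mixture for spectra and allows it for complements. A second perturbation does the reverse.

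Section \ref{prelim} collects elementary lemmas and reduces the counterexamples to the pairs $(E,K)$. The non-spectral tiles are constructed in Section \ref{tiles}, and the non-tiling spectral sets in Section \ref{spectral}. Section \ref{positive} contains the proof of Theorem \ref{threshold} (1). We end with small examples and the remaining cases.

\section{Preliminaries}\label{prelim}

\subsection{Fourier transform}
We put $\zeta_n=e^{2\pi i/n}$ and identify $\xi\in C_n$ with the character $x\mapsto\zeta_n^{\xi x}$. Products of cyclic groups are identified with their duals coordinate by coordinate. On a finite abelian group $G$, the Fourier transform is $\widehat f(\chi)=\sum_x f(x)\chi(x)$, and $|A|$ denotes the cardinality of $A$. We use two standard facts throughout.
\begin{itemize}
\item $A\oplus T=G$ if and only if $|A||T|=|G|$ and $\ft{A}(\chi)\ft{T}(\chi)=0$ for all $\chi\ne1$.
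\item $\Lambda$ is a spectrum of $A$ if and only if $|\Lambda|=|A|$ and $\ft{A}(\lambda/\lambda')=0$ for all distinct $\lambda,\lambda'\in\Lambda$.
\end{itemize}
By Galois conjugation, $\ft{A}(\chi)=0$ implies $\ft{A}(\chi^k)=0$ for $k$ coprime to the order of $\chi$.

\subsection{Roots of unity and matrices}

\begin{lem}\label{cyclo}
Let $p$ be a prime not dividing $M$, let $\zeta$ be a root of unity of order $p^n>1$, and let $c_j\in\Q(\zeta_M)$ for $j\in C_{p^n}$. Then $\sum_jc_j\zeta^j=0$ if and only if $c_j$ depends only on $j$ modulo $p^{n-1}$.
\end{lem}
\begin{proof}
The minimal polynomial of $\zeta$ over $\Q(\zeta_M)$ is the cyclotomic polynomial $\Phi_{p^n}(X)=\sum_{i=0}^{p-1}X^{ip^{n-1}}$.
\end{proof}

\begin{lem}\label{elem}
{\rm (1)} A non-zero algebraic integer has a conjugate of modulus at least $1$.\\
\indent {\rm (2)} If any two points of a set $S\subset X\times Y$ share a coordinate, then one of the two coordinates is constant on $S$.\\
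\indent {\rm (3)} Let $M$ be a finite matrix of non-negative integers such that $M(j,l)+M(j',l')=M(j,l')+M(j',l)$ for all $j,j',l,l'$. Then $M(j,l)=f(j)+g(l)$ with $f$ and $g$ non-negative and integer-valued.
\end{lem}
\begin{proof}
(1) The product of the conjugates is a non-zero integer.

(2) If $(x,y),(x',y)\in S$ with $x\ne x'$, every point of $S$ has second coordinate $y$.

(3) Let $M(j_0,l_0)$ be a smallest entry. Take $f(j)=M(j,l_0)$ and $g(l)=M(j_0,l)-M(j_0,l_0)$.
\end{proof}

\subsection{Subgroups and quotients}

\begin{lem}\label{lift}
Let $V\subset U$ be compact open subgroups of a locally compact abelian group $G$. Let $\Omega\subset U$ be the preimage of a non-empty set $A\subset U/V$. Then $\Omega$ is a tile (resp.\ is spectral) in $G$ if and only if $A$ is a tile (resp.\ is spectral) in $U/V$.
\end{lem}
\begin{proof}
Each translate of $\Omega$ is a union of cosets of $V$ inside one coset of $U$. This gives the assertion on tiles. Under translation by $V$, the space $L^2(\Omega)$ is the orthogonal sum of the eigenspaces $\rho\cdot L^2(A)$, where $\rho$ runs through one extension to $G$ of each character of $V$. Every character of $G$ lies in one eigenspace. Hence the elements of a spectrum of $\Omega$ which are trivial on $V$ give a spectrum of $A$. Conversely, a spectrum of $A$, extended to $G$ and multiplied by all the $\rho$, is a spectrum of $\Omega$.
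\end{proof}

\subsection{Common complements and common spectra}
Let $H$ be a finite abelian group, $E\subset H$ a set and $K\subset H$ a subgroup. We call the pair $(E,K)$ {\em admissible} if $|E|=|K|$ and no non-trivial character of $H$ is both trivial on $K$ and constant on $E$. The next lemma is a form of the stacking argument of \cite{KM,FMM}. Because $K$ is a subgroup, it works in any group larger than $H$.

\begin{lem}\label{stack}
Let $(E,K)$ be admissible in $H$, and let $G$ be a finite abelian group properly containing $H$. There is a set $A\subset G$ such that\\
\indent {\rm (1)} $A$ is a tile if and only if $E$ and $K$ have a common complement in $H$;\\
\indent {\rm (2)} $A$ is spectral if and only if $E$ and $K$ have a common spectrum in $\widehat H$.
\end{lem}
\begin{proof}
By Lemma \ref{lift} we may assume that $H$ has prime index $\ell$ in $G$. Choose $c\in G\setminus H$ whose order is a power of $\ell$, and put
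$$A=E\cup(K+c)\cup\dots\cup(K+(\ell-1)c).$$
For $\chi\in\widehat G$ and $z=\chi(c)$ we have
\begin{equation}\label{stackFT}
\ft{A}(\chi)=\ft{E}(\chi)+(z+\dots+z^{\ell-1})\ft{K}(\chi).
\end{equation}
We claim that, for $\chi$ non-trivial on $H$,
\begin{equation}\label{zeros}
\ft{A}(\chi)=0\iff\ft{E}(\chi)=\ft{K}(\chi)=0.
\end{equation}
This is clear when $\chi$ is non-trivial on $K$. Suppose that $\chi$ is trivial on $K$. Then $\chi$ is not constant on $E$, so all conjugates of $\ft{E}(\chi)/|K|$ have modulus less than $1$. But $z+\dots+z^{\ell-1}$ is a non-zero algebraic integer, since the order of $z$ is a power of $\ell$. By Lemma \ref{elem} (1), $\ft{A}(\chi)\ne0$. This proves \eqref{zeros}.

(1) A common complement in $H$ is a complement of $A$ in $G$. Conversely, let $A\oplus T'=G$ with $0\in T'$, and put $T=T'\cap H$. Let $\psi\in\widehat H$ be non-trivial, with $\ft{E}(\psi)\ne0$ or $\ft{K}(\psi)\neq0$. By \eqref{zeros}, $\ft{T'}$ vanishes at the $\ell$ extensions of $\psi$. The average of these values is $\ft{T}(\psi)$. Hence $1_E*1_T$ and $1_K*1_T$ are constant on $H$. Both constants are positive integers, and are at most $1$ because $E$ and $K+c$ lie in $A$.

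(2) By \eqref{stackFT}, the set of all extensions to $G$ of the characters in a common spectrum is a spectrum of $A$. Conversely, the $\ell|K|$ characters in a spectrum of $A$ have at least $|K|$ distinct restrictions to $H$. By \eqref{zeros}, these are orthogonal both on $E$ and on $K$.
\end{proof}

\subsection{The integer $R$}\label{R}
In the next two sections, $p$ and $q$ are distinct primes and $R$ is a positive integer such that
\begin{equation}\label{condR}
\gcd(R,pq)=1,\qquad R=\alpha q+\beta p\quad\text{with integers }\alpha,\beta\ge0.
\end{equation}
In particular $R>1$. The second condition holds for every $R\ge pq$: choose $0\le\alpha<p$ with $\alpha q\equiv R \pmod p$. We fix injective maps
$$\sigma_1,\dots,\sigma_\alpha:C_q\to C_R,\qquad\tau_1,\dots,\tau_\beta:C_p\to C_R$$
whose images partition $C_R$.

\section{Tiles need not be spectral sets}\label{tiles}

Here the perturbation consists in replacing a transposition by a $3$-cycle in one layer of $E$.

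\begin{thm}\label{A}
Assume \eqref{condR}. Every finite abelian group which properly contains $C_{pqR}^2$ has a tile which is not spectral.
\end{thm}

\begin{proof}
Put $C=C_p\times C_q$ and $H=C\times C\times C_R^2\simeq C_{pqR}^2$. Points and characters of $H$ are written
$$(x,y;\,x',y';\,u,u')\qquad\text{and}\qquad(\xi,\eta;\,\xi',\eta';\,w,w').$$
We abbreviate $\chi_1=(\xi,\eta)$ and $\chi_2=(\xi',\eta')$.

Let $\Gamma\subset C\times C$ be the graph of the transposition of $(1,0)$ and $(0,1)$. Let $\Gamma'$ be the graph of the cycle $(0,0)\mapsto(1,0)\mapsto(0,1)\mapsto(0,0)$. Thus
\begin{equation}\label{switch}
\begin{aligned}
\Gamma\setminus\Gamma'&=\{(0,0;0,0),\ (0,1;1,0)\},\\
\Gamma'\setminus\Gamma&=\{(0,0;1,0),\ (0,1;0,0)\}.
\end{aligned}
\end{equation}
Define
\begin{align*}
E&=\big(\Gamma'\times\{(0,0)\}\big)\cup\bigcup_{u\ne0}\big(\Gamma\times\{(u,0)\}\big),\\
K&=\{(x,0;\,0,y';\,0,u'):\ x\in C_p,\ y'\in C_q,\ u'\in C_R\}.
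\end{align*}
Both sets have $pqR$ elements. A character trivial on $K$ has $\xi=\eta'=w'=0$. The set $E$ contains
$$(1,0;0,1;0,0),\quad(1,0;0,1;1,0),\quad(0,0;1,0;0,0),\quad(0,1;0,0;0,0).$$
If the character is also constant on these points, then $w=\xi'=\eta=0$. So $(E,K)$ is admissible. By Lemma \ref{stack}, it is enough to show that $E$ and $K$ have a common complement and no common spectrum.

\medskip
{\em A common complement.} Let $T$ be the union of the sets
\begin{align*}
T_i&=\{(0,y;\,x',y';\,\sigma_i(y'),\sigma_i(y)):\ x'\in C_p,\ y,y'\in C_q\}&&(1\le i\le\alpha),\\
T'_j&=\{(x,y;\,x',0;\,\tau_j(x),\tau_j(x')):\ x,x'\in C_p,\ y\in C_q\}&&(1\le j\le\beta).
\end{align*}
Then $|T|=\alpha pq^2+\beta p^2q=pqR$. The coordinate $u$ of a point of $T$ determines which of these sets contains it, and also determines $y'$ (in $T_i$) or $x$ (in $T_j'$). So $(y,x',u)$ determines the point, which means that $K\oplus T=H$.

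Let $X'$ and $Y$ be the coordinate axes of $x'$ and $y$. By \eqref{switch}, $\Gamma+X'=\Gamma'+X'$ and $\Gamma+Y=\Gamma'+Y$. Hence
$$E+X'=(\Gamma+X')\times C_R\times\{0\},\qquad E+Y=(\Gamma+Y)\times C_R\times\{0\}.$$
Fix $u'\in C_R$ and let $L$ be the set of points of $T$ with this last coordinate. If $u'$ is in the image of some $\sigma_i$, then $L$ is invariant under $X'$, and its projection $\overline L$ to $C\times C$ is a coset of $\{0\}\times C$. Otherwise $L$ is invariant under $Y$, and $\overline L$ is a coset of $C\times\{0\}$. In both cases
$$E+L=(\Gamma+\overline L)\times C_R\times\{u'\}=C\times C\times C_R\times\{u'\},$$
since $\Gamma$ is the graph of a permutation. Thus $E+T=H$, and $|E||T|=|H|$ gives $E\oplus T=H$.

\medskip
{\em No common spectrum.} Comparing $\Gamma$ with the diagonal of $C\times C$, we find
$$\ft{\Gamma}(\chi_1,\chi_2)=pq\cdot1_{\{\chi_1\chi_2=1\}}-(\zeta_p^{\xi}-\zeta_q^{\eta})(\zeta_p^{\xi'}-\zeta_q^{\eta'}).$$
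If $\chi_1$ and $\chi_2$ are both non-trivial, the last product is non-zero and has modulus at most $4<pq$, so $\ft{\Gamma}(\chi_1,\chi_2)\ne0$. By Lemma \ref{elem} (2), on any spectrum of $\Gamma$ one of $\chi_1,\chi_2$ is constant and the other takes all $pq$ values.

Next, \eqref{switch} gives
\begin{equation}\label{FTE}
\ft{E}(\chi_1;\chi_2;w,w')=R\cdot1_{\{w=0\}}\,\ft{\Gamma}(\chi_1,\chi_2)-(1-\zeta_q^\eta)(1-\zeta_p^{\xi'}).
\end{equation}
If $\eta\ne0$ and $\xi'\ne0$, the last product divides $pq$ in the ring of algebraic integers. It is therefore not a multiple of $R$, and \eqref{FTE} does not vanish.

Suppose that $\Lambda$ is a spectrum of both $E$ and $K$. By Lemma \ref{elem} (2), one of $\xi'$, $\eta$ is constant on $\Lambda$. So the last term of \eqref{FTE} is zero at every quotient of two elements of $\Lambda$. Split $\Lambda$ into the sets $\Lambda_w$ according to the coordinate $w$. By \eqref{FTE}, the elements of $\Lambda_w$ give pairwise orthogonal characters on $\Gamma$, so $|\Lambda_w|\le pq$. Since $|\Lambda|=pqR$, each $\Lambda_w$ has $pq$ elements and gives a spectrum of $\Gamma$. On the other hand, as $\Lambda$ is a spectrum of $K$, the triple $(\xi,\eta',w')$ takes each value exactly once on $\Lambda$.

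If $\xi'$ is constant on $\Lambda$, then $\chi_2$, and with it $\eta'$, is constant on each $\Lambda_w$. The $pR$ elements of $\Lambda$ with $\eta'=0$ then form a union of sets $\Lambda_w$, whence $q\mid R$. If $\eta$ is constant on $\Lambda$, then $\xi$ is constant on each $\Lambda_w$, and counting the $qR$ elements with $\xi=0$ gives $p\mid R$. Both conclusions contradict \eqref{condR}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} (1) and \ref{threshold} (2)]
A non-cyclic Sylow $p$-subgroup contains $C_p^2$. For four primes $p<q<r<r'$, the integer $R=rr'$ satisfies \eqref{condR}. If the Sylow subgroups of $G$ at these primes and at a fifth one are non-cyclic, then $G$ properly contains $C_{pqR}^2$. This proves Theorem \ref{main} (1).

Let $m$ be as in Theorem \ref{threshold} (2). Theorem \ref{A}, with $R=rr'$ or $R=r$, applies to every finite abelian group properly containing $C_m^2$. For $\Q_\ell\times C_n\times C_m^2$, apply it to $(\Z_\ell/\ell\Z_\ell)\times C_n\times C_m^2$ and use Lemma \ref{lift}. Finally, if $m=2qr$ with $2<q<r$, then $r=q+2\beta$ for some $\beta$. So every even $m$ with three prime factors is covered.
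\end{proof}

\section{Spectral sets need not be tiles}\label{spectral}

We now add a third prime $s$. Its coordinates record which of the two axes a layer follows. The perturbation forces all layers of a complement to follow the same axis.

\begin{thm}\label{B}
Let $p,q,s$ be distinct odd primes with $s\ge5$. Let $R$ satisfy \eqref{condR} and be coprime to $2s$. Every finite abelian group which properly contains $C_{pqsR}^2$ has a spectral set which is not a tile.
\end{thm}

\begin{proof}
Put $C=C_p\times C_q\times C_s$ and $H=C\times C\times C_R^2$. Points and characters are written
$$(x,y,t;\,x',y',t';\,u,u')\qquad\text{and}\qquad(\xi,\eta,\theta;\,\xi',\eta',\theta';\,w,w'),$$
with $\chi_1=(\xi,\eta,\theta)$ and $\chi_2=(\xi',\eta',\theta')$.

Let $\pi$ be the permutation of $C$ which sends $(x,y,0)$ to $(-x,-y,0)$, exchanges $a=(0,0,1)$ and $b=(1,1,2)$, and fixes all other points. Define $z:C\to C_R$ by $z(x,y,0)=1$ and $z(x,y,t)=0$ for $t\neq0$. Note that $z\circ\pi=z$. Put
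\begin{align*}
E&=\{(c;\,\pi(c);\,u,z(c)):\ c\in C,\ u\in C_R\},\\
K&=\{(x,0,t;\,0,y',t;\,0,u'):\ x\in C_p,\ y'\in C_q,\ t\in C_s,\ u'\in C_R\}.
\end{align*}
Both sets have $pqsR$ elements. Subtract the points of $E$ with $t=0$ from those with $t=d$. Since $p$ and $q$ are odd, we get
\begin{equation}\label{diff}
(x,y,d;\,x',y',d;\,u,-1)\in E-E
\end{equation}
for all $x,y,x',y',u$ and all $d\in C_s\setminus\{0,1,2\}$.

A character trivial on $K$ has $\xi=\eta'=w'=0$ and $\theta+\theta'=0$. If it is constant on $E$, then \eqref{diff} with $d=3$ gives $\eta=\xi'=w=0$. As $t'-t$ takes the values $0$ and $1$ on $E$, we also get $\theta=\theta'=0$. So $(E,K)$ is admissible. By Lemma \ref{stack}, it is enough to show that $E$ and $K$ have a common spectrum and no common complement.

\medskip
{\em A common spectrum.} Let $\Lambda$ be the union of the sets
\begin{align*}
\Lambda_i&=\{(\xi,\eta,\theta;\,0,\eta',0;\,\sigma_i(\eta'),\sigma_i(\eta))\}&&(1\le i\le\alpha),\\
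\Lambda'_j&=\{(\xi,0,0;\,\xi',\eta',\theta';\,\tau_j(\xi),\tau_j(\xi'))\}&&(1\le j\le\beta),
\end{align*}
where the four variables displayed in each line take all values. Then $|\Lambda|=pqsR$. The restriction of a character to $K$ is given by $(\xi,\eta',\theta+\theta',w')$, and these data determine an element of $\Lambda$. So $\Lambda$ is a spectrum of $K$.

Two characters with different $w$ are orthogonal on $E$, by summation over $u$. Two distinct elements of $\Lambda$ with the same $w$ lie in the same $\Lambda_i$ and have the same $\eta'$, or lie in the same $\Lambda_j'$ and have the same $\xi$. In the first case their quotient has the form $(\xi,\eta,\theta;0,0,0;0,w')$, where $w'=0$ if $\eta=0$. The value of $\ft{E}$ there is
$$R\sum_{(x,y,t)\in C}\zeta_p^{\xi x}\,\zeta_q^{\eta y}\,\zeta_s^{\theta t}\,\zeta_R^{w'z(x,y,t)}.$$
If $\eta\ne0$, the sum over $y$ vanishes, because $z$ depends only on $t$. If $\eta=0$, this is the sum of a non-trivial character over $C$, and it vanishes again. In the second case the quotient is $(0,0,0;\xi',\eta',\theta';0,w')$, where $w'=0$ if $\xi'=0$. We take $\pi(c)$ as the variable of summation, use $z\circ\pi=z$, and argue in the same way with $x'$ in place of $y$. So $\Lambda$ is a spectrum of $E$.

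\medskip
{\em No common complement.} Suppose that $E\oplus T=K\oplus T=H$, so that $|T|=pqsR$.

If the exchange of $a$ and $b$ is omitted from $\pi$, the sum of $\chi_1(c)\chi_2(\pi(c))$ over the points $c$ with a given $t$ is $0$ or $pq$ times a root of unity. Hence
$$R^{-1}\,\ft{E}(\chi_1;\chi_2;0,0)=pq\,\gamma-(\chi_1(a)-\chi_1(b))(\chi_2(a)-\chi_2(b))$$
for some algebraic integer $\gamma$. Let $\chi_1$ and $\chi_2$ be non-trivial. Since $b-a$ generates $C$, the last product is non-zero. All its conjugates have modulus at most $4<pq$, so it differs from $pq\gamma$ by Lemma \ref{elem} (1). Therefore
\begin{equation}\label{both}
\ft{T}(\chi_1;\chi_2;0,0)=0\qquad\text{if }\chi_1\ne1\text{ and }\chi_2\ne1.
\end{equation}

Let $N(t,t',u')$ be the number of points of $T$ with the given coordinates $t,t',u'$. We have
$$R^{-1}\,\ft{E}(0,0,\theta;\,0,0,\theta';\,0,w')\in pq\,\zeta_R^{w'}+\Q(\zeta_s).$$
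For $w'\ne0$ this number is not zero, because the roots of unity in $\Q(\zeta_s)$ have order dividing $2s$. So $\ft{T}$ vanishes at all these characters. This means that $N(t,t',u')=N(t,t')$ does not depend on $u'$. By \eqref{both}, $\widehat N(\theta,\theta')=0$ when $\theta$ and $\theta'$ are both non-zero. Lemma \ref{elem} (3) now shows that the support of $N$ is a union of lines $\{t=\mathrm{const}\}$ and $\{t'=\mathrm{const}\}$.

No two points of this support differ by $(d,d)$ with $d\neq0$. Indeed, since $s\ge5$, we may exchange the two points so that $d\notin\{1,2\}$. Choose a point of $T$ above the first with $u'=-1$ and a point of $T$ above the second with $u'=0$. By \eqref{diff}, their difference is a non-zero element of $E-E$, which is impossible in a tiling.

Each of our lines meets every coset of the diagonal of $C_s^2$. So the support of $N$ is a single line, and $t$ or $t'$ is constant on $T$.

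Suppose that $t$ is constant. Consider the non-trivial characters
$$(0,\eta,0;\,0,\eta',0;\,0,0).$$
If $\eta'=0$, the character is trivial on $K$, so $\ft{T}$ vanishes there. If $\eta'\ne0$, replace $\theta=0$ by $\theta=1$. This only multiplies $\ft{T}$ by a root of unity, and the new value is zero by \eqref{both}. Thus $(y,y')$ is equidistributed on $T$, and $q^2$ divides $|T|$. If $t'$ is constant, the same argument with the characters $(\xi,0,0;\xi',0,0;0,0)$ shows that $p^2$ divides $|T|$. Neither is possible, since $|T|=pqsR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
There are five odd primes $p<q<s<r<r'$ at which $G$ is non-cyclic, and $|G|$ has a sixth prime factor. Apply Theorem \ref{B} with $R=rr'$.
\end{proof}

\section{Groups whose tiles are spectral sets}\label{positive}

Following the notion of universal spectrum of Lagarias and Wang \cite{LW}, we say that a finite abelian group has {\em property} (U) if, for each of its tiles $B$, all the complements of $B$ have a common spectrum. In such a group every tile is spectral. We check (U) for the small groups $C_m^2$, show that it survives multiplication by a cyclic group of coprime order, and then pass to $\Q_\ell$.

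\subsection{Two non-cyclic Sylow subgroups}

\begin{prop}\label{two}
For distinct primes $p,q$, the groups $C_p^2$ and $C_p^2\times C_q^2$ have property {\rm (U)}.
\end{prop}
\begin{proof}
Fix a tile $B$ and let $A$ be any complement. In $C_p^2$ only the case $|B|=p$ needs an argument. Choose $\xi\ne0$ with $\ft{B}(\xi)\ne0$. Then the subgroup generated by $\xi$ is a spectrum of $A$.

Now let $G=P\times Q$ with $P=C_p^2$ and $Q=C_q^2$. For $S\subset G$, let $S^P$ and $S^Q$ be the images of the counting measure of $S$ under the projections onto the subgroups $P$ and $Q$. For $j\in P$, let $S_j\subset Q$ be the fibre of $S$ above $j$. We use the congruence behind Tijdeman's dilation theorem \cite{Ti,CM}. Take $k\ge1$ with $p^k\equiv1\pmod q$. Modulo $p$, the $p^k$-th convolution power of $1_A$ is $A^Q$. Since $1_A*1_B=1$,
\begin{equation}\label{frob}
A^Q*1_B\equiv|A|^{p^k-1}\pmod p.
\end{equation}
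The same holds with $A,B$ exchanged, and with $p,q$ exchanged.

If $p\nmid|A|$, the left side of \eqref{frob} is positive and has mean $1$, so it equals $1$. Thus $A$ projects injectively onto a complement of $B_0$ in $Q$. A common spectrum of the complements of $B_0$ is then a spectrum of $A$.

If $p\nmid|B|$, we find in the same way that $B$ projects onto a set $\overline B$ with $A_j\oplus\overline B=Q$ for all $j$. If $\Lambda$ is a common spectrum of the complements of $\overline B$, then $\widehat P\times\Lambda$ is a spectrum of $A$.

By symmetry, there remains the case $|A|=|B|=pq$. By \eqref{frob} and its variants, the values of $B^P*B^Q*1_A$ are divisible by $p$ and by $q$. They are positive, since $B^P*B^Q\ge1_B$, and their mean is $pq$. So this function is constant, that is,
$$\ft{B}(\xi,0)\,\ft{B}(0,\eta)\,\ft{A}(\xi,\eta)=0\qquad\text{for }(\xi,\eta)\ne(0,0).$$
Neither $p^2$ nor $q^2$ divides $|B|$. Hence there are non-zero $\xi\in\widehat P$ and $\eta\in\widehat Q$ with $\ft{B}(\xi,0)\ne0$ and $\ft{B}(0,\eta)\ne0$. The subgroup which they generate is a spectrum of $A$.
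\end{proof}

\subsection{Cyclic Sylow subgroups}
Let $H$ be a finite abelian group, $p$ a prime not dividing $|H|$, and $n\ge1$. Put $G=C_{p^n}\times H$ and $\overline G=C_{p^{n-1}}\times H$. For $A\subset G$, let $A_j\subset H$ be the fibre above $j\in C_{p^n}$, and let $\overline A$ be the image of $A$ in $\overline G$. Choose a lift $j(a)\in C_{p^n}$ of each $a\in C_{p^{n-1}}$. The set $\bigcup_a\{a\}\times A_{j(a)}\subset\overline G$ is called a {\em slab} of $A$. In a tiling $A\oplus B=G$, we say that $B$ {\em splits} if $|\overline A|=|A|$ and every slab of $B$ is a complement of $\overline A$.

The reduction to slabs, and the alternative between rows and columns in the proof below, are due to {\L}aba and Londner \cite{LL1,LL2}. For cyclic $H$, the consequences of the next lemma belong to Prajapati's theorem \cite{P}, and no priority is claimed for that case or for the method. We give the proof in full because we need arbitrary $H$.

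\begin{lem}\label{split}
If $A\oplus B=G$, then $A$ or $B$ splits. Which of the two splits depends only on $B$.
\end{lem}
\begin{proof}
Let $\psi\in\widehat H$, and let $\chi$ be a character of $C_{p^n}$ of order $p^n$. One of $\ft{A}$, $\ft{B}$ vanishes at $(\chi,\psi)$. By Lemma \ref{cyclo}, $\ft{A_j}(\psi)$ or $\ft{B_j}(\psi)$ depends only on $j$ modulo $p^{n-1}$. As $\psi$ is arbitrary,
$$(1_{A_j}-1_{A_{j'}})*(1_{B_l}-1_{B_{l'}})=0\quad\text{if } j\equiv j',\ l\equiv l'\pmod{p^{n-1}}.$$
For $a,b\in C_{p^{n-1}}$ and $h\in H$, form the $p\times p$ matrix $M_{a,b,h}(j,l)=1_{A_j}*1_{B_l}(h)$, where $j$ and $l$ run through the lifts of $a$ and $b$. Its entries count representations of the $p$ points above $(a+b,h)$, so their sum is at most $p$. By Lemma \ref{elem} (3), the matrix is zero, the indicator of one row, or the indicator of one column. For given $c$ and $h$, exactly one of the matrices with $a+b=c$ is non-zero. Put $u_c(h)=1$ if it is a row and $u_c(h)=0$ otherwise, and let $v_c=1-u_c$.

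Let $f_a$ be the sum of the $1_{A_j}$ over the lifts of $a$, and $g_b$ the sum of the $1_{B_l}$ over the lifts of $b$. Fix lifts $j(a)$ and $l(b)$. Summing our matrices over one column, over one row, and over all entries, we obtain modulo $p$
$$u_c\equiv\sum_{a+b=c}f_a*1_{B_{l(b)}},\qquad v_c\equiv\sum_{a+b=c}1_{A_{j(a)}}*g_b,\qquad f_a*g_b\equiv0.$$
The last congruence holds for all $a,b$. Hence $u_c*v_{c'}=0$ in the group ring $\mathbb F_p[H]$ for all $c,c'$.

In this ring write $u_c=u+\kappa$, where $\kappa$ is a constant function and $u$ has sum zero. This is possible since $p\nmid|H|$. Then $0=u*u_c*v_c=-u*u*u$. The ring $\mathbb F_p[H]$ is commutative and semisimple, so $u=0$. Thus each $u_c$ is identically $0$ or identically $1$. Both values cannot occur, since $1*1=|H|\ne0$. So all non-zero matrices are rows, or all are columns. In the first case $\sum_{a+b=c}f_a*1_{B_{l(b)}}=1$ holds over $\Z$ for every $c$ and every choice of lifts, and $B$ splits. In the second case $A$ splits.

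If $B$ splits, all its slabs have the same size, so $\Phi_{p^n}$ divides $\sum_l|B_l|X^l$. Likewise, if $A$ splits, $\Phi_{p^n}$ divides $\sum_j|A_j|X^j$. Each of $\Phi_p,\dots,\Phi_{p^n}$ divides one of these two polynomials. If $\Phi_{p^n}$ divided both, evaluation at $X=1$ would give $p^{n+1}\mid|G|$. Hence $B$ splits exactly when $\Phi_{p^n}$ divides $\sum_l|B_l|X^l$, and $A$ splits otherwise.
\end{proof}

\begin{prop}\label{cyclic}
If $H$ has property {\rm (U)} and $N$ is coprime to $|H|$, then $C_N\times H$ has property {\rm (U)}.
\end{prop}
\begin{proof}
By induction it is enough to pass from $\overline G$ to $G$. Fix a tile $B$ of $G$ and let $A$ be any complement.

If $B$ splits, fix a slab $B'$ of $B$. A common spectrum of the complements of $B'$ is a spectrum of $\overline A$, hence of $A$.

Otherwise every slab of $A$ is a complement of $\overline B$. Let $\Lambda$ be a common spectrum of the complements of $\overline B$, and let $\rho(j,h)=\zeta_{p^n}^j$. We show that the characters $\rho^i\lambda$, with $0\le i<p$ and $\lambda\in\Lambda$, form a spectrum of $A$. Their number is $|A|$. Let $\lambda,\lambda'\in\Lambda$, possibly equal, and write $\lambda/\lambda'=(\chi,\psi)$. The Fourier transform of a slab at this character is
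$$\sum_a\chi(a)\ft{A_{j(a)}}(\psi).$$
It equals $|\Lambda|$ if $\lambda=\lambda'$ and $0$ otherwise, whatever the lifts. Changing one lift at a time shows that $\ft{A_j}(\psi)$ depends only on $j$ modulo $p^{n-1}$. By Lemma \ref{cyclo}, $\ft{A}(\rho^i\lambda/\lambda')=0$ for $p\nmid i$. Finally, for $\lambda\ne\lambda'$, the number $\ft{A}(\lambda/\lambda')$ is the sum of the transforms of $p$ slabs, so it vanishes too.
\end{proof}

\subsection{Borel tiles of $\Q_\ell\times F$}
Unlike those of $\Q_\ell$, the tiles of $\Q_\ell\times F$ need not be almost compact open: the graph of any Borel map $\Z_\ell\to F$ is a tile. The argument of \cite{FFLS} still shows that they are bounded, and property (U) does the rest.

\begin{prop}\label{adic}
Let $F$ be a finite abelian group with property {\rm (U)}, and let $\ell$ be a prime not dividing $|F|$. Then every tile of $\Q_\ell\times F$ is spectral.
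\end{prop}
\begin{proof}
Let $\Omega\oplus T=\Q_\ell\times F$. We first show that $\Omega$ is bounded up to a null set. Let $f(x)$ be the number of points of $\Omega$ above $x\in\Q_\ell$, and let $\mu$ be the image in $\Q_\ell$ of the counting measure of $T$. Then $f*\mu=|F|$ almost everywhere. Since $\m(\Omega\cap(\Omega+g))>0$ for $g$ near $0$, there is a $k$ such that every ball of radius $\ell^{-k}$ has $\mu$-mass at most $|F|$.

Let $\chi$ be a character of $\Q_\ell$ with kernel $\ell^j\Z_\ell$ and $\int f\chi\,d\m\ne0$. Let $D$ be a ball strictly containing this kernel. For $\delta\in\Q_\ell/D$ put $f_D(\delta)=\int_\delta f\chi\,d\m$ and $\mu_D(\delta)=\int_\delta\chi\,d\mu$. Then $f_D$ is summable, $\mu_D$ is bounded, and $f_D*\mu_D=0$. For large $D$ we have $|f_D(0)|>\sum_{\delta\ne0}|f_D(\delta)|$, which forces $\sup|\mu_D|=0$. By Lemma \ref{cyclo}, inside each ball of radius $\ell^{1-j}$ the $\ell$ balls of radius $\ell^{-j}$ have equal $\mu$-mass. If this happens for $i$ values $j>k$, some ball of radius $\ell^{-k}$ has mass at least $\ell^i$. So it happens for only finitely many such $j$, and $\widehat f$ has compact support. Thus $f$ is almost everywhere constant on the balls of some fixed radius. Being integer-valued and integrable, it vanishes almost everywhere outside a bounded set.

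After a dilation of $\Q_\ell$ we may assume that $\Omega\subset G_0=\Z_\ell\times F$. Replacing $T$ by $T\cap G_0$, we have $\Omega\oplus T=G_0$ with $T$ finite. Normalize $\m(G_0)=1$. Choose $n$ so that distinct first coordinates of points of $T$ are distinct modulo $V=\ell^n\Z_\ell$. Changing $\Omega$ on a null set, we may assume that every fibre of $\Omega$ which occurs above a coset of $V$ occurs there on a set of positive measure.

For $\psi\in\widehat F$ put
$$\Omega_\psi(x)=\sum_{h\in F}1_\Omega(x,h)\psi(h),\qquad T_\psi=\sum_{(x,h)\in T}\psi(h)\delta_x.$$
The tiling says that $\Omega_\psi*T_\psi=|F|\cdot1_{\{\psi=1\}}$. If $T_\psi\ne0$, then by Lemma \ref{cyclo} and the choice of $n$, the transform of $T_\psi$ vanishes at no character of order greater than $\ell^n$. Thus, for each $\psi$, either $T_\psi=0$ or $\Omega_\psi$ is constant on the cosets of $V$. Consequently, for any choice of one point $x_j$ in each coset $j\in\Z_\ell/V$, the set
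$$A=\{(j,h):\ (x_j,h)\in\Omega\}$$
is a complement of the image of $T$ in $G_n=C_{\ell^n}\times F$. By Proposition \ref{cyclic}, all these sets $A$ have a common spectrum $\Lambda_0$, and $|\Lambda_0|=|G_n|\m(\Omega)$.

Let $(\chi,\psi)=\lambda/\lambda'$ with $\lambda,\lambda'\in\Lambda_0$. The sum $\sum_j\chi(j)\Omega_\psi(x_j)$ does not depend on the points $x_j$, and is zero if $\lambda\ne\lambda'$. So $\Omega_\psi$ is constant on the cosets of $V$. Let $\rho$ run through one extension to $\Z_\ell$ of each character of $V$. It follows that the set $\Lambda$ of all $\rho\lambda$, $\lambda\in\Lambda_0$, is orthogonal in $L^2(\Omega)$.

By Bessel's inequality,
$$\sum_{\lambda\in\Lambda}|\ft{\Omega}(\gamma/\lambda)|^2\le\m(\Omega)^2\qquad(\gamma\in\widehat{G_0}).$$
Every coset of $\widehat{G_n}$ contains $|\Lambda_0|$ elements of $\Lambda$. By Plancherel's theorem, the sum of the left side over a coset of $\widehat{G_n}$ is therefore $|\Lambda_0|\m(\Omega)=|G_n|\m(\Omega)^2$. So equality holds for every $\gamma$. Every character then lies in the closed span of $\Lambda$ in $L^2(\Omega)$, and $\Lambda$ is complete. Extending its elements to $\Q_\ell\times F$ gives a spectrum.
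\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold} (1)]
The group $C_m^2$ has property (U), trivially for $m=1$ and by Proposition \ref{two} otherwise. By Proposition \ref{cyclic}, so does $F=C_n\times C_m^2$. Hence the tiles of $F$ are spectral, and by Proposition \ref{adic} so are those of $\Q_\ell\times F$.
\end{proof}

\section{Some remarks}\label{remarks}

\subsection{Small examples}
The set $A$ of Lemma \ref{stack} has $\ell|K|$ elements. With $(p,q,R)=(2,3,5)$, Theorem \ref{A} gives a non-spectral tile of $60$ points in $C_{60}\times C_{30}$, and one of $210$ points in $C_{210}\times C_{30}$. With $(p,q,s,R)=(3,5,7,11)$, Theorem \ref{B} gives a spectral set of $2310$ points in $C_{2310}\times C_{1155}$ which is not a tile. Thus both directions fail in $C_{2310}^2$, although the conjecture holds in $C_{2310}$ \cite{TZ} and in every Sylow subgroup of $C_{2310}^2$ \cite{IMP}.

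\subsection{Finite extensions of $\Q_\ell$}
Apply Theorem \ref{A} with $(p,q,R)=(3,5,11)$, Theorem \ref{B} as above, and Lemma \ref{lift}. We find that, for every prime $\ell$, both directions fail for compact open subsets of $\Q_\ell\times C_{1155}^2$.

\subsection{The remaining cases}
Theorem \ref{threshold} leaves undecided the products $m$ of three odd primes none of which is a non-negative integer combination of the other two. The first of these is $m=105$, and we do not know whether $C_{105}^2$ has property (U). For the direction ``spectral $\Rightarrow$ tile'' we prove no positive counterpart to Theorem \ref{main} (2), and we do not claim that the number six is optimal. Finally, both constructions need coprime orders. They give no information about $p$-groups, and in particular they do not decide whether every spectral subset of $C_p^3$ is a tile.

\begin{thebibliography}{99}

\bibitem{CM} E. M. Coven and A. Meyerowitz, {\em Tiling the integers with translates of one finite set}, J. Algebra 212 (1999), 161--174.

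\bibitem{FKS} T. Fallon, G. Kiss and G. Somlai, {\em Spectral sets and tiles in $\Z_p^2\times\Z_q^2$}, arXiv:2105.10575.

\bibitem{FFLS} A. H. Fan, S. L. Fan, L. M. Liao and R. X. Shi, {\em Fuglede's conjecture holds in $\Q_p$}, arXiv:1512.08904.

\bibitem{FK} S. L. Fan and G. Kiss, {\em Positive-definite weak tilings in cyclic groups}, arXiv:2612.15147.

\bibitem{FMM} B. Farkas, M. Matolcsi and P. M\'ora, {\em On Fuglede's conjecture and the existence of universal spectra}, J. Fourier Anal. Appl. 12 (2006), 483--494.

\bibitem{F} B. Fuglede, {\em Commuting self-adjoint partial differential operators and a group theoretic problem}, J. Funct. Anal. 16 (1974), 101--121.

\bibitem{IMP} A. Iosevich, A. Mayeli and J. Pakianathan, {\em The Fuglede conjecture holds in $\Z_p\times\Z_p$}, Anal. PDE 10 (2017), 757--764.

\bibitem{KS} G. Kiss and G. Somlai, {\em Fuglede's conjecture holds on $\Z_p^2\times\Z_q$}, arXiv:1912.07114.

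\bibitem{KM2} M. N. Kolountzakis and M. Matolcsi, {\em Complex Hadamard matrices and the spectral set conjecture}, Collect. Math., Vol. Extra (2006), 281--291.

\bibitem{KM} M. N. Kolountzakis and M. Matolcsi, {\em Tiles with no spectra}, Forum Math. 18 (2006), 519--528.

\bibitem{L} I. {\L}aba, {\em The spectral set conjecture and multiplicative properties of roots of polynomials}, J. London Math. Soc. 65 (2002), 661--671.

\bibitem{LL1} I. {\L}aba and I. Londner, {\em Combinatorial and harmonic-analytic methods for integer tilings}, Forum Math. Pi 10 (2022), e8.

\bibitem{LL2} I. {\L}aba and I. Londner, {\em Splitting for integer tilings}, preprint.

\bibitem{LW} J. C. Lagarias and Y. Wang, {\em Spectral sets and factorizations of finite abelian groups}, J. Funct. Anal. 145 (1997), 73--98.

\bibitem{P} J. Prajapati, {\em Coven--Meyerowitz T2 necessity through coprime stripe collapse}, arXiv:2609.22280.

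\bibitem{SW} Z.-J. Song and W.-J. Wang, {\em Fuglede's conjecture holds on $\Z_{p^aq^b}$}, arXiv:2611.38476.

\bibitem{TZ} H. Tan and Y. Zhang, {\em Fuglede's conjecture for cyclic groups of square-free order}, arXiv:2610.02218.

\bibitem{T} T. Tao, {\em Fuglede's conjecture is false in 5 and higher dimensions}, Math. Res. Lett. 11 (2004), 251--258.

\bibitem{Ti} R. Tijdeman, {\em Decomposition of the integers as a direct sum of two subsets}, in: Number Theory (Paris, 1992--1993), Cambridge Univ. Press, 1995, 261--276.

\bibitem{Z1} T. Zhang, {\em Fuglede's conjecture holds in $\Z_p\times\Z_{p^n}$}, arXiv:2109.08400.

\bibitem{Z2} T. Zhang, {\em Both directions of Fuglede's conjecture fail in dimension two}, arXiv:2607.15632.

\end{thebibliography}

\end{document}
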